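\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\eps}{\varepsilon}

\title{A Near-Maximal Separation Between Regular and General Resolution Over Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Chattopadhyay and Dvořák found formulas over $M$ variables that have short resolution refutations but need length $2^{M^{\Omega(1)}}$ in bottom-regular resolution over parities (ResLin). Later work raised this bound to $2^{\Omega(M)}$. We raise it to $2^{M-O(M(\log\log M)^2/\log M)}$. The leading term of the exponent is optimal, and the second term is optimal up to the factor $(\log\log M)^2$.

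We also give formulas with resolution refutations of length $M^{1+o(1)}$ for which every ResLin refutation of depth at most $M$ has length $2^{M-o(M)}$. This covers top-regular proofs too.
\end{abstract}

\section{Introduction}

Resolution over parities, or ResLin \cite{RT08,IS14}, extends resolution by allowing disjunctions of linear equations over $\F$. Regular resolution has two natural analogues in this system: top-regular ResLin \cite{GPT22} and bottom-regular ResLin \cite{EGI24}. In both, a refutation of a formula over $M$ variables has depth at most $M$. Both can carry out exhaustive search, in length $O(2^M)$.

How much can regularity cost? Bhattacharya, Chattopadhyay and Dvořák \cite{BCD24} gave formulas with polynomial-length resolution refutations that need bottom-regular length $2^{\Omega(M^{1/12}/\log^{13/12}M)}$. Alekseev and Itsykson \cite{AI25} improved this to $2^{\Omega(\sqrt M)}$. The length--depth trade-off of Itsykson, Podolskii and Shekhovtsov \cite{IPS26} gives $2^{\Omega(M/\log^2M)}$, and that of Li and Zhong \cite{LZ26} gives $2^{\Omega(M)}$. These results leave open whether a short resolution proof always yields a regular ResLin proof of length, say, $1.99^M$. We show that it does not.

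\begin{theorem}\label{thm:main}
For all large $M$ and every integer $1\le k\le\log M$, there is a CNF formula $\Phi$ over $M$ variables that has a resolution refutation of width at most $2k$ and length $M\cdot2^{O(k)}$, while every bottom-regular ResLin refutation of $\Phi$ has length at least
\[
2^{M-O(M(\log\log M)^2/k)}.
\]
\end{theorem}

The choice $k=\lfloor\log M\rfloor$ gives the bound in the abstract. It is nearly the best possible, because of the following consequence of the switching lemma. The technique behind it is known (see \cite{Has14,Ros17}), and we include a proof in the Appendix.

\begin{proposition}\label{prop:upper}
A CNF formula over $M$ variables with a resolution refutation of length $S\ge2$ has a regular tree-like resolution refutation of length $O(2^{M-\Omega(M/\log S)})$.
\end{proposition}

So, on formulas with polynomial-length resolution proofs, the worst-case saving of bottom-regular ResLin over exhaustive search is $M/\log^{1-o(1)}M$ in the exponent. Our second result has a weaker second term, but it assumes only a bound on the depth.

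\begin{theorem}\label{thm:depth}
For all large $M$ and all $\eps$ with $\log^{-1/3}M\le\eps\le1/2$, there is a CNF formula $\Psi$ over $M$ variables that has a resolution refutation of width at most $w$ and length $M\cdot 2^{O(w)}$, where
\[
w=O\bigl(\eps^{-3}\log^2(1/\eps)\log\log M\bigr),
\]
while every ResLin refutation of $\Psi$ of depth at most $M$ has length at least $2^{(1-\eps)M}$.
\end{theorem}

For fixed $\eps$ the resolution proof has length $M\log^{O(1)}M$. For $\eps=\log^{-1/4}M$ the separation is $M^{1+o(1)}$ against $2^{M-o(M)}$. As far as we know, such separations are new even for ordinary regular and tree-like resolution. Like the formula of \cite{BCD24}, ours are obtained by the probabilistic method.

\paragraph{Comparison with Earlier Strong Lower Bounds:}
Bounds of the form $2^{(1-\eps)M}$ were proved for regular resolution by Beck and Impagliazzo \cite{BI13}. Efremenko and Itsykson \cite{EI26} proved them for ResLin of depth $M$, using independent random gadgets, and Li and Zhong \cite{LZ26} made that construction explicit. These results do not provide short resolution proofs. The formulas with short proofs in \cite{LZ26} come from a separate construction, and satisfy $d\log(2S)=\Omega(M^2)$ for depth $d$ and length $S$. That trade-off also applies at larger depths, where our theorems say nothing.

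\paragraph{Some Other Related Work:}
Exponential separations of regular and general resolution go back to Alekhnovich et al.\ \cite{AJPU07}. Braun \cite{Bra26} and Pang \cite{Pan26} recently proved exponential lower bounds for unrestricted ResLin, necessarily for formulas that are hard for resolution.

We use several known ideas. Our formulas are pebbling formulas composed with overlapping gadgets, in the spirit of Razborov's hardness condensation \cite{Raz16}, which \cite{LZ26} also uses. We count adversary runs as in \cite{BT17}, and use independent random gadgets as in \cite{EI26}. Our repair step is a relative of the closure of \cite{EGI24}. We exploit bottom-regularity by the rank argument of \cite{EGI24,BCD24}, and bounded depth by restarting the adversary, as in \cite{AI25,EI26}.

\paragraph{Organization of the Paper:}
Section~\ref{sec:formulas} defines the formulas. Sections~\ref{sec:bp} and~\ref{sec:linear} collect the facts we need about branching programs and linear algebra. Section~\ref{sec:outline} outlines the argument. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds, and Section~\ref{sec:future} lists open problems.

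\section{Two Formulas Hard for Regular ResLin}\label{sec:formulas}

Logarithms are binary, $M$ is large, and $\Lambda=\lceil\log\log M\rceil$. We encode a constraint on a set $S$ of variables by one clause for each violating assignment to $S$. Thus each of its clauses mentions every variable of $S$.

\paragraph{The graph.}
Let $h\ge1$ and $\kappa\ge14$ be integers, and let $H$ be the least power of two with $H\ge h$. Each dyadic interval $I\subseteq[H]$ has two \emph{cells} $I^-$ and $I^+$, of $2\kappa|I|$ vertices each. For $|I|>1$, let $I_0,I_1$ be the two halves of $I$. Order the cells recursively, starting from $I=[H]$: first $I^-$, then all cells within $I_0$, then all cells within $I_1$, then $I^+$. The \emph{links} are $I^-\to I^+$ and, for $|I|>1$,
\[
I^-\to I_0^-,\qquad I^-\to I_1^-,\qquad I_0^+\to I_1^-,\qquad I_0^+\to I^+,\qquad I_1^+\to I^+.
\]
Links go forward in the order. Each cell has at most three incoming and three outgoing links.

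For each link $B\to B'$, where $B'$ is a cell of $I'$, we give every vertex of $B$ at most $8\kappa$ successors in $B'$, in such a way that
\begin{equation}\label{eq:expand}
\text{every $Y\subseteq B$ with $|Y|\le|I'|$ has at least $\kappa|Y|$ successors in $B'$.}
\end{equation}
Random successors work. Indeed, put $z=|B'|/(\kappa j)\ge2$. Since $|B|\le2|B'|$, the probability that some $Y$ of size $j$ fails is at most $\bigl(2e\kappa z\,(ez)^\kappa z^{-8\kappa}\bigr)^j\le4^{-j}$.

The resulting acyclic graph $G(h,\kappa)$ has $L=4\kappa H(\log H+1)$ vertices and out-degree at most $24\kappa$. For each formula we specify integers $n$ and $t\le h$, and take $\kappa=\lceil14n/t\rceil$. Each formula also has a distinguished vertex, the \emph{root}, which is chosen in Section~\ref{sec:lower}.

\paragraph{The formula $\Phi$.}
Put
\[
s=7\Lambda,\quad m=\lceil2\Lambda M/k\rceil,\quad r=sm,\quad h=m+1,\quad t=\lfloor m/(2k^2)\rfloor,\quad n=5M.
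\]
We may assume $r\le M/100$, as otherwise Theorem~\ref{thm:main} is trivial. Then $k\ge\Lambda^2$. Moreover $L\le M\log^4M$, and the out-degree is at most $\log^4M$. Each vertex $v$ carries the following data.
\begin{itemize}
\item A set $S_v$ of $k$ variables. We write $y_v:\F^M\to\F^{S_v}$ for the projection.
\item Affine maps $\tau_{v,j}:\F^{S_v}\to\F^{5\Lambda}$ for $1\le j\le2^{4\Lambda}$, where $\tau_{v,1}$ is linear. We also view them as maps on $\F^M$. The vertex is \emph{off} at $x$ if $\tau_{v,j}(x)=0$ for some $j$, and \emph{on} otherwise.
\item If $v$ is not a sink, a map $\pi_v$ from $\F^{S_v}$ to the successors of $v$. We say that $v$ \emph{points to} $\pi_v(y_v(x))$.
\end{itemize}
The formula $\Phi$ consists of the following constraints.
\begin{description}
\item[Root constraint:] The root is on.
\item[Constraints of $v$:] If $v$ is a sink, then $v$ is off. Otherwise, for each successor $u$ there is a constraint on $S_v\cup S_u$: if $v$ is on and points to $u$, then $u$ is on.
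\end{description}

\paragraph{The formula $\Psi$.}
Put $s=1$, $m=r=\lfloor\eps M/90\rfloor$, $\lambda=\lceil\ln(M/r)\rceil$ and
\[
c=\lceil4M/r\rceil,\quad \Delta=\lceil40\Lambda M/r\rceil,\quad t=\lfloor r/(40\lambda c)\rfloor,\quad h=40\lambda t,\quad n=160\lambda M.
\]
Then $ch\le r$, $\kappa=O(\lambda^2/\eps^2)$, $c^2=o(\log M)$ and $Lc\le M\log^2M$. Each vertex $v$ carries a tuple $y_v=(y_{v,1},\dots,y_{v,c})$ of linear forms, each in at most $\Delta$ variables. The vertex is \emph{on} if all its forms equal $1$, and \emph{off} otherwise. The constraints of $\Psi$ are as follows.
\begin{description}
\item[Root constraint:] The root is on.
\item[Constraints of $v$:] Let $u_1,\dots,u_d$ be the successors of $v$, where $d=0$ for a sink. For all $j_1,\dots,j_d\in[c]$: either $v$ is off, or $y_{u_i,j_i}=1$ for some $i$.
\end{description}

\section{Resolution Proof Systems and Branching Programs}\label{sec:bp}

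A ResLin proof consists of disjunctions of linear equations. From $A\vee(\ell=0)$ and $B\vee(\ell=1)$ one may derive $A\vee B$, and from any line one may derive a line that it semantically implies. The \emph{length} is the number of lines. The \emph{depth} is the largest number of resolution steps on a path.

As in \cite{BCD24}, we reverse the edges of a refutation and view it as a linear branching program. A node $\nu$ is labelled by the affine space $A_\nu$ of assignments that falsify its line. The source is labelled by $\F^M$, and each sink corresponds to a clause of the formula. A \emph{query node} asks for the value of a linear form $\ell$, and the label of its child for the answer $b$ contains $A_\nu\cap\{\ell=b\}$. A \emph{forget node} has one child, whose label contains $A_\nu$.

Let $\Pre(\nu)$ be the span of all queries made on paths to $\nu$, and $\Post(\nu)$ the span of all queries made on paths from $\nu$. A refutation is \emph{top-regular} if the query at each query node $\nu$ lies outside $\Pre(\nu)$. It is \emph{bottom-regular} if that query lies outside $\Post(\nu')$ for both children $\nu'$. In either case the queries along a path are linearly independent, so the depth is at most $M$. In the bottom-regular case the queries on a path to $\nu$ are independent even modulo $\Post(\nu)$. Hence, as observed in \cite{EGI24},
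\begin{equation}\label{eq:post}
\dim\Post(\nu)\le M-q\quad\text{if some path to $\nu$ makes at least $q$ queries.}
\end{equation}

\begin{definition}
A \emph{$q$-step adversary} for a formula is a deterministic procedure that maintains a nonempty affine space $Z$. In each step it receives a linear form that is not constant on $Z$, together with a uniformly random value. It either aborts, or replaces $Z$ by a nonempty affine subspace of $Z$ on which the form has that value. At the start of each step, no clause may be false on all of $Z$. The spaces it can hold after $q$ steps are its \emph{final spaces}.
\end{definition}

\begin{lemma}\label{lem:count}
Suppose a $q$-step adversary avoids aborting with probability at least $\gamma$, however the forms are adaptively chosen. Suppose also that, in a given refutation, $\dim A_\nu\le d$ whenever $A_\nu$ contains a final space and some path to $\nu$ makes at least $q$ queries. Then the refutation has length at least $\gamma2^{q-d}$.
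\end{lemma}

\begin{proof}
Walk from the source, keeping $Z\subseteq A_\nu$. Pass through forget nodes and through queries that are constant on $Z$. Hand every other query to the adversary, and follow the random value. The walk cannot reach a sink before $q$ steps are made.

At least $\gamma2^q$ sequences of values lead to final spaces. These spaces are pairwise disjoint, since at their first difference two sequences give different values to the same form. Each lies in a label with at most $2^d$ points.
\end{proof}

\section{Linear Algebraic Facts}\label{sec:linear}

This section applies to both formulas; in both, $r=sm$. For a set $J$ of vertices put $y_J=(y_v)_{v\in J}$. For a linear subspace $V\subseteq\F^M$ put
\[
f_V(J)=\dim y_J(V),\qquad \Fix(V)=\{v: f_V(v)=0\}.
\]
If $Z$ is a coset of $V$, we call $V$ its \emph{direction} and write $f_Z=f_V$. We use Rado's theorem \cite{Rad42} in the following form. If $f_V(I)\ge s|I|$ for all $I\subseteq J$, then one can select $s$ components of $y_v$ for each $v\in J$ so that all $s|J|$ selected forms are linearly independent on $V$.

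\begin{definition}
For $\Phi$, a vertex $u$ is \emph{clean} for $V$ if the linear part of every $\tau_{u,j}$ is surjective on $V$. For $\Psi$, it is \emph{clean} for $V$ if
\[
f_V(J\cup\{u\})-f_V(J)\ge c-|J|\quad\text{for every set $J$ with $u\notin J$.}
\]
A vertex that is not clean is \emph{dirty}.
\end{definition}

A vertex that is dirty for $V$ is dirty for every subspace of $V$. For $\Phi$, let $\phi_v(Z)$ denote the fraction of the points of $Z$ at which $v$ is off. We fix the data of the two formulas as in the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:random}
The data of either formula can be chosen so that every subspace $V$ of dimension at least $r$ satisfies:
\begin{enumerate}
\item[(a)] $|\Fix(V)|<m$;
\item[(b)] fewer than $4M$ vertices are dirty for $V$.
\end{enumerate}
For $\Phi$ we can also ensure the following, for every nonempty affine space $Z$ and every vertex $v$.
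\begin{enumerate}
\item[(c)] If $f_Z(v)\ge s$ and $\phi_v(Z)\le1/2$, then for each successor $u$ of $v$ there is a point of $Z$ at which $v$ is on and points to $u$.
\item[(d)] Let $u\ne v$, and let $U$ be a subspace of the direction of $Z$ with $f_U(u)\ge s$. Then for some $j$ the linear part of $\tau_{u,j}$ is surjective on $U$, and
$\phi_v(Z\cap\{\tau_{u,j}=0\})\le\phi_v(Z)+\frac1{8k}$.
\end{enumerate}
\end{lemma}

\begin{definition}
A \emph{state} is a pair $(V,C)$, consisting of a subspace and a set of vertices, such that $f_V(J)\ge2s|J|$ for all $J$ disjoint from $C$ with $|J|\le m$. Its \emph{dimension} is $\dim V$. There are two operations on states.
\begin{description}
\item[A cut of price $p$] starts from a subspace $V_1\subseteq V$ of codimension at most $p$ in $V$. It is \emph{permitted} if $\dim V_1\ge5r$. Its \emph{repair set} is the set $J$ that maximizes $2s|J|-f_{V_1}(J)$ among sets of size at most $2m$ disjoint from $C$, with ties broken in a fixed order. The result is $(V_1\cap\ker y_J,\;C\cup J)$.
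\item[A relaxation] replaces $V$ by a subspace containing it. It has price $0$.
\end{description}
\end{definition}

A relaxation clearly yields a state. So does a permitted cut.

\begin{lemma}\label{lem:repair}
The result of a permitted cut is a state. Its repair set $J$ has fewer than $m$ elements and contains $\Fix(V_1)\setminus C$.
\end{lemma}

\begin{proof}
Comparison with the empty set gives $f_{V_1}(J)\le2s|J|\le4r$. So $V'=V_1\cap\ker y_J$ has dimension at least $r$. As $J\subseteq\Fix(V')$, we get $|J|<m$. If $I$ is disjoint from $C\cup J$ and $|I|\le m$, then maximality gives $f_{V'}(I)=f_{V_1}(J\cup I)-f_{V_1}(J)\ge2s|I|$. Taking $|I|=1$ gives the last claim.
\end{proof}

This proof does not require $(V,C)$ to be a state. We let the \emph{initial state} $\sigma_0$ be the result for $V_1=\F^M$ and $C=\emptyset$. Its dimension is at least $M-2r$.

A single repair can lose many dimensions. The next lemma says that the total loss is small, even over a whole tree of operations.

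\begin{lemma}\label{lem:tree}
Start from a state of dimension $d$ and perform operations of total price $p\le d-7r$, each applied to some state obtained earlier. Then all the cuts are permitted, and the intersection of the spaces of all the states has dimension at least $d-p-2r$.
\end{lemma}

\begin{proof}
Put $\mu(Q)=\dim Q+2s|\Fix(Q)|$. By Lemma~\ref{lem:random}(a), if $\dim Q\ge r$ then $\dim Q\ge\mu(Q)-2r$. Let $Q$ be the intersection so far and $p_0$ the price so far. We show by induction that $\mu(Q)\ge d-p_0$ and $\dim Q\ge d-p_0-2r$.

A relaxation does not change $Q$. Consider a cut of price $p_1$, with subspace $V_1$, repair set $J$ and resulting space $V'$. The space $Q_1=Q\cap V_1$ has dimension at least $d-p_0-p_1-2r\ge5r$, so the cut is permitted. Also $\mu(Q_1)\ge\mu(Q)-p_1$.

Let $I=J\cap\Fix(Q_1)$. Then $Q_1\subseteq V_1\cap\ker y_I$. In the latter space $V'$ has codimension $f_{V_1}(J)-f_{V_1}(I)$, which is at most $2s|J\setminus I|$ by maximality. So passing from $Q_1$ to $Q'=Q_1\cap V'$ loses at most $2s|J\setminus I|\le2r$ dimensions, and it adds $J\setminus I$ to the fixed vertices. Hence $\mu(Q')\ge\mu(Q_1)$ and $\dim Q'\ge3r$. Both claims follow for $Q'$.
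\end{proof}

\section{Proof Outline}\label{sec:outline}

The adversary maintains a path of vertices that are on, starting at the root. It must accept random answers to almost $M$ queries, so it can afford only $O(r)$ equations of its own. The proof has four steps.
\begin{enumerate}
\item Vertices outside the path are left alone until they enter a repair set. They are then switched off together, using Rado's theorem. By Lemma~\ref{lem:tree} this costs $O(r)$ dimensions in all.
\item The path must be extended through clean vertices, and one query may make very many vertices dirty. We phrase this as a game on states and argue indirectly that the path can always be extended. If the other player had a winning strategy, we could explore it by depth-first search. The search backtracks so rarely that all the spaces it meets have a large common subspace. Thus few vertices are ever dirty, and the search finds a play that beats the strategy.
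\item For $\Phi$, a final space is consistent with the constraints of any small set of vertices. In a bottom-regular proof this forces the labels containing it to be small.
\item For $\Psi$, the adversary's commitments are only $O(r)$ linear equations. Inside a large label it can resume play and force the depth above $M$.
\end{enumerate}

\section{Upper Bound}\label{sec:upper}

If a set of clauses over $j$ variables implies a clause, then resolution derives that clause, or a subclause, in $2^{O(j)}$ steps and width at most $j$. For both formulas we derive the constraint ``$v$ is off'' for each $v$, from the sinks backwards. At the root this contradicts the root constraint.

For $\Phi$, take an assignment to $S_v$ under which $v$ is on and points to $u$. The clause excluding it follows from the constraint for $(v,u)$ and from ``$u$ is off''. These involve at most $2k$ variables. The total length is $L2^{O(k)}=M2^{O(k)}$.

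For $\Psi$, first treat the forms as variables. Then ``$v$ is off'' is the clause $D_v=\bigvee_j\neg y_{v,j}$. For $e=d,d-1,\dots,0$ we obtain all clauses $D_v\vee y_{u_1,j_1}\vee\dots\vee y_{u_e,j_e}$. For $e=d$ they are axioms. For $e<d$, each follows by resolving $D_{u_{e+1}}$ with $c$ clauses of the previous stage. This takes $O(c^{24\kappa})$ steps per vertex and width $O(c+\kappa)$. In terms of the actual variables, each step is an implication over $O((c+\kappa)\Delta)=O(\eps^{-3}\lambda^2\Lambda)$ variables. This gives the width and length stated in Theorem~\ref{thm:depth}.

\section{Lower Bound}\label{sec:lower}

\subsection{Long Paths Need Little Backtracking}

Depth-first search is a familiar way to find long paths in expanding graphs; see for example \cite{BKS12}. We need an online version. A \emph{search} keeps a directed path on a stack. It may pop the top vertex, or push a successor of the top vertex; on an empty stack it may push any vertex. Between moves an opponent may \emph{block} vertices. A blocked vertex can no longer be pushed, but it may stay on the stack.

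\begin{lemma}\label{lem:search}
There is a search in $G(h,\kappa)$ that, as long as at most $n$ vertices are blocked in total, makes at most $t$ pops and continues until the stack has $h$ vertices.
\end{lemma}

\begin{proof}
Call a vertex \emph{dead} if it has been blocked or popped, and let $X$ be the set of dead vertices. Call a dyadic interval $I$ \emph{crowded} if the cells of $I$ and of its subintervals contain at least $\kappa|I|$ dead vertices. A cell is \emph{doomed} if its interval is contained in a crowded one. The maximal crowded intervals are disjoint, and there are $4|I|-2$ cells within $I$. So at most $4|X|/\kappa$ cells are doomed. By the choice of links, each undoomed cell is linked to the next undoomed cell in the order.

The search acts as follows. If the stack is empty, it pushes a live vertex of the first cell. If the top vertex is in a doomed cell, it pops. Otherwise it pushes a live successor in the next undoomed cell, and pops if there is no such successor.

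The stack meets each cell at most once, and doomed cells are never entered. So there are at most $4|X|/\kappa$ pops of the first kind. For a link $B\to B'$, with $B'$ a cell of $I'$, let $Y$ be the set of vertices popped for lack of a live successor along this link. At the last such pop, all successors of $Y$ in $B'$ were dead and $I'$ was not crowded. By \eqref{eq:expand} this gives $|Y|<|I'|$, and then $\kappa|Y|\le|X\cap B'|$. Summing over links, there are at most $3|X|/\kappa$ pops of the second kind.

Thus the number $p$ of pops always satisfies $p\le7(n+p)/\kappa$. As $\kappa\ge14$, we get $p\le14n/\kappa\le t$ and $|X|\le2n\le\kappa H/7$. In particular $[H]$ is never crowded, so the first cell always has a live vertex. The search therefore goes on until it reaches the last cell. At that point the stack meets every undoomed cell, and there are at least $4H-2-4H/7\ge h$ of these.
\end{proof}

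\subsection{A Game for $\Phi$}

Walker and Prover play in rounds, starting from $\sigma_0$. Put $q=M-12r$.
\begin{itemize}
\item Walker opens a round by choosing a \emph{head} $v$ that is clean for the current space. After the first round, $v$ must be a successor of the previous head. She loses if there is no such vertex.
\item Prover then makes cuts of price $1$, called \emph{queries}, until $v\in C$. He has $k^2$ queries per round and $q$ queries in total. If either budget is exhausted while $v\notin C$, a \emph{forced cut} with $V_1=V\cap\ker y_v$ is made, at price $k$. This puts $v$ in $C$ by Lemma~\ref{lem:repair}.
\item Immediately after his $q$-th query, Prover names a set $T$ of fewer than $m$ vertices. Walker wins as soon as one of her next $t+1$ heads lies outside $T$, and she loses if none does.
\end{itemize}

A play contains at most $M/k^2+t+1$ forced cuts, so its price is at most $q+2m$. One round has price at most $2k^2$. Hence a play, together with any $t$ further rounds on side branches, has price at most $q+3m\le M-9r$. By Lemma~\ref{lem:tree}, all these cuts are permitted, and all these spaces have a common subspace of dimension at least $5r$. There are no relaxations, so $C\subseteq\Fix(V)$. It follows that a play has fewer than $m$ completed rounds.

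\begin{lemma}\label{lem:game1}
Walker has a winning strategy.
\end{lemma}

\begin{proof}
The game is finite, so otherwise Prover has one. Run the search of Lemma~\ref{lem:search}, reading the stack as Walker's sequence of heads. After each push, let Prover's strategy complete the round. Block the dirty vertices of $\sigma_0$ and of every state that ends a round. Then every push is a legal move. The first time the stack holds $t$ heads chosen after the naming of a set $T$, block $T$ as well.

While there have been at most $t$ pops, all the dirty vertices we have blocked are dirty for one subspace of dimension at least $5r$. So at most $4M+m\le n$ vertices are blocked. Conversely, while at most $n$ vertices are blocked, there are at most $t$ pops. Hence both bounds hold throughout.

No play has $h=m+1$ heads, and Walker never wins against the strategy. So the search reaches the moment at which $T$ is blocked, and later pushes again. The round in which $T$ was named is not undone, since that would take $t+1$ pops. The next push is therefore a head outside $T$, among the first $t+1$ after the naming. Walker wins this play, a contradiction.
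\end{proof}

The game does not depend on the root. We fix a winning strategy and let \emph{the root of $\Phi$ be its first head}.

\subsection{From Subspaces to Assignments}

For an affine space $Z$ put
\[
\psi_v(Z)=\phi_v(Z)+\frac{f_Z(v)}{8k}.
\]
If $v$ is clean for the direction of $Z$, then $\psi_v(Z)\le2^{4\Lambda-5\Lambda}+1/8\le1/4$. If $Z$ is partitioned into the cosets of a subspace, then the average of $\psi_v$ over these cosets is at most $\psi_v(Z)$. The next lemma switches off many vertices without increasing $\psi_v$.

\begin{lemma}\label{lem:off}
Let $v\in J$, and suppose $f_Z(I)\ge s|I|$ for all $I\subseteq J$. Then there is a nonempty affine space $Z'\subseteq Z$, cut out by equations in $y_{J\setminus\{v\}}$, such that all of $J\setminus\{v\}$ is off throughout $Z'$, $f_{Z'}(v)\ge s$, and $\psi_v(Z')\le\psi_v(Z)$.
\end{lemma}

\begin{proof}
By Rado's theorem, reserve $s$ variables of $S_u$ for each $u\in J$, jointly independent on the direction of $Z$. We treat the vertices $u\ne v$ one at a time, and keep the reserved variables of the untreated vertices independent.

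Let $U$ be the subspace of the current direction on which the reserved variables of all untreated vertices other than $u$ vanish. Then $f_U(u)\ge s$. Impose the equation $\tau_{u,j}=0$ given by Lemma~\ref{lem:random}(d). It switches $u$ off. Since the linear part of $\tau_{u,j}$ is surjective on $U$, any point can be corrected by a vector of $U$ to satisfy the equation. So the space stays nonempty and the other reserved variables stay independent.

If $f(v)$ does not drop, then the projection to $S_v$ is unchanged, and so is $\phi_v$. If $f(v)$ drops, this offsets the increase of $\phi_v$, which is at most $1/(8k)$. In both cases $\psi_v$ does not increase.
\end{proof}

\begin{lemma}\label{lem:adv1}
There is a $q$-step adversary for $\Phi$ that avoids aborting with probability at least $2^{-m}$. For every set $T$ of fewer than $m$ vertices, each of its final spaces contains a point that satisfies the root constraint and the constraints of all vertices in $T$.
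\end{lemma}

\begin{proof}
The adversary plays the game with Walker's strategy. In a state $(V,C)$ with head $v\notin C$, it holds a coset $Z$ of $V$ such that:
\begin{enumerate}
\item[(i)] throughout $Z$, each earlier head is on and points to the next head;
\item[(ii)] throughout $Z$, every other vertex of $C$ is off;
\item[(iii)] $\psi_v(Z)<1/2$.
\end{enumerate}
Initially $Z=V$. Then (ii) holds because every vertex is off at $0$ and $C\subseteq\Fix(V)$.

Suppose a clause were false throughout $Z$. Then all its variables are constant on $Z$. So the vertices in its constraint lie in $\Fix(V)$, and hence in $C$. But such constraints are satisfied by (i) and (ii).

Given a form and its value, let $Z_1$ be the corresponding half of $Z$. Abort if $\psi_v(Z_1)\ge1/2$. Otherwise let Prover make the query whose subspace is the direction of $Z_1$. A forced cut is processed as soon as it is due, with $Z_1=Z$. In both cases, let $J$ be the repair set. The new space $V'$ is the intersection of the direction of $Z_1$ with $\ker y_J$. Moreover, every nonempty $I\subseteq J\cup\{v\}$ has $f_{Z_1}(I)\ge2s|I|-1\ge s|I|$. So Lemma~\ref{lem:off} applies to $Z_1$ and $J\cup\{v\}$. The space $Z'$ that it gives is a union of cosets of $V'$.
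\begin{itemize}
\item If $v\notin J$, keep one of these cosets on which $\psi_v$ is at most $\psi_v(Z')$.
\item If $v\in J$, the round ends and Walker chooses a head $u$ that is clean for $V'$. By Lemma~\ref{lem:random}(c), there is a coset on which $v$ is on and points to $u$. Keep it. On this coset $\psi_u\le1/4$.
\end{itemize}
This restores (i)--(iii). In the $q$-th step the adversary, unless it aborts, stops at $Z_1$. This is its final space.

During one round $\psi_v$ is a nonnegative supermartingale that starts at $1/4$ or less. So, conditioned on the past, the round aborts with probability at most $1/2$. There are at most $m$ rounds, which gives the probability bound.

Finally, given a final space and a set $T$, let Prover name $T$ and continue the construction. There are no more queries, so there is no abort. Walker reaches a head $v\notin T$. Apply Lemma~\ref{lem:off} to $(T\setminus C)\cup\{v\}$, and take a point of the resulting space at which $v$ is on. At this point all heads are on. Each vertex of $T$ is either off, or an earlier head that points to the next head.
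\end{proof}

\subsection{Final Spaces Force Large Rank}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is in Section~\ref{sec:upper}. Consider a bottom-regular refutation. Let $\nu$ be a node such that $A_\nu$ contains a final space $Z$ and some path to $\nu$ makes at least $q$ queries. By \eqref{eq:post}, $\dim\Post(\nu)\le12r$.

Suppose $\dim A_\nu\ge13r$. Let $Q$ consist of the vectors in the direction of $A_\nu$ on which all of $\Post(\nu)$ vanishes. Then $\dim Q\ge r$, so $T=\Fix(Q)$ has fewer than $m$ elements. Take the point $x\in Z$ that Lemma~\ref{lem:adv1} gives for $T$.

All points of $x+Q$ lie in $A_\nu$ and follow the same path from $\nu$. So they all falsify the same clause. Since $x$ satisfies the root constraint, this clause comes from a constraint of some vertex $v$. It mentions every variable of $S_v$, so $v\in\Fix(Q)=T$. This contradicts the choice of $x$.

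Hence $\dim A_\nu<13r$. By Lemma~\ref{lem:count}, the length is at least $2^{-m}2^{q-13r}\ge2^{M-26r}$, and $r=O(M\Lambda^2/k)$.
\end{proof}

\subsection{A Game with Forgetting for $\Psi$}

We now use the parameters of $\Psi$. Put $\rho_0=M$ and $q_i=\lfloor\rho_{i-1}/(10t)\rfloor$. Let $\rho_i=\rho_{i-1}-q_i$ if $\rho_{i-1}>30r$, and $\rho_i=\rho_{i-1}$ otherwise. Then $\rho_i\ge27r$ and $q_i\ge\rho_{i-1}/(20t)$ for all $i$. So the first index $h_1$ with $\rho_{h_1}\le30r$ is at most $20\lambda t$, and $h_1+20t<h$. Put $a=\rho_{h_1}$. We have
\begin{equation}\label{eq:budget}
\sum_{i\le h_1}q_i=M-a,\qquad\sum_{h_1<i\le h_1+20t}q_i\ge a.
\end{equation}

The game again starts from $\sigma_0$. In round $i$, Walker chooses a clean vertex $v_i$, which must be a successor of $v_{i-1}$ if $i>1$. The cut with $V_1=V\cap\ker y_{v_i}$ is made, at price $c$. Then Prover makes at most $q_i$ permitted cuts of price $1$, followed by at most one relaxation. He must end in a state of dimension at least $\rho_i-5r$. A player with no legal move loses, and Walker wins once she has chosen $v_h$.

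\begin{lemma}\label{lem:game2}
Walker has a winning strategy.
\end{lemma}

\begin{proof}
Otherwise explore a winning strategy of Prover with the search of Lemma~\ref{lem:search}. As before, block the dirty vertices of $\sigma_0$ and of every state that ends a round. It suffices to show that at most $n$ vertices get blocked while there have been at most $t$ pops. The search then makes $h$ legal moves, which is a contradiction.

Give $\sigma_0$ level $0$, and give a state that ends round $i$ level $i$. Fix $e$ with $0\le e<40\lambda$, and consider the states with level in $[et,(e+1)t)$. Put $i_0=\max\{0,(e-1)t\}$. Once the stack has had height $et$, its first $i_0$ entries never change. So all these states descend from a single state of level $i_0$, which has dimension at least $\rho_{i_0}-5r$.

The search plays at most $3t$ rounds with index in $(i_0,(e+1)t)$, since at most $2t$ of them are on the stack and at most $t$ have been popped. Their total price is at most
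\[
3t\Bigl(c+\frac{\rho_{i_0}}{10t}\Bigr)\le r+0.3\rho_{i_0}\le\rho_{i_0}-12r.
\]
By Lemma~\ref{lem:tree}, their spaces have a common subspace of dimension at least $5r$. So the states under consideration block fewer than $4M$ vertices. Summing over $e$ gives at most $160\lambda M=n$.
\end{proof}

We fix a winning strategy and let \emph{the root of $\Psi$ be its first vertex $v_1$}.

\subsection{Large Labels Force Large Depth}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The upper bound is in Section~\ref{sec:upper}. Along a play of Walker's strategy we maintain a coset $Z$ of $V$ with the following invariant:
\begin{quote}
throughout $Z$, the chosen vertices $v_1,\dots,v_i$ are on, and every other vertex of $C$ has one fixed form that equals $0$.
\end{quote}
Initially $Z=V$.

For a query with a given value, let $Z_1$ be the corresponding half of $Z$. Every nonempty set $I$ disjoint from $C$, of size at most $m$, has $f_{Z_1}(I)\ge2|I|-1\ge|I|$. For a move to a clean vertex $u$ we have $f_V(u)=c$, so $Z_1=Z\cap\{u\text{ is on}\}$ is nonempty. For the same sets $I$, if $u\notin I$, cleanness gives
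\[
f_{Z_1}(I)=f_V(I\cup\{u\})-c\ge f_V(I)-|I|\ge|I|.
\]
In both cases Rado's theorem gives a point of $Z_1$ at which each vertex of the repair set, other than $u$, has a vanishing form. The coset of the new space through this point satisfies the invariant.

Consider a moment in a round $i<h$ at which Prover could legally end his turn. We claim that no clause is false throughout $Z$. The root constraint holds. If a constraint of $v$ is violated throughout $Z$, then $v$ is on throughout $Z$, and each successor has a form that vanishes on $Z$. Then $f_V(v)=0$, so $v\in C$, and the invariant gives $v=v_j$ for some $j\le i$. If $j<i$, the successor $v_{j+1}$ is on. If $j=i$, Walker's strategy supplies a clean successor, which has no constant form. Both cases are impossible.

Now let the adversary play the first $h_1$ rounds with exactly $q_i$ queries in round $i$. The price up to the end of round $i$ is at most $M-\rho_i+r$. By Lemma~\ref{lem:tree}, all cuts are permitted and the dimension during round $i$ is at least $\rho_i-5r$. So the play is legal. By \eqref{eq:budget} and the claim, we have an $(M-a)$-step adversary that never aborts.

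Take a refutation of depth at most $M$. Let $\nu$ be a node such that $A_\nu$ contains a final space $Z$ and some path to $\nu$ makes at least $M-a$ queries. Every path from $\nu$ then makes at most $a$ queries. Suppose $\dim A_\nu\ge60r$.

There has been no relaxation so far, so $C\subseteq\Fix(V)$ and $|C|<r$. Hence the invariant consists of at most $ch+r\le2r$ linear equations. Let $Z'\supseteq Z$ be the set of their solutions in $A_\nu$. It has dimension at least $58r$. Prover ends round $h_1$ by relaxing to the direction of $Z'$, and we replace $Z$ by $Z'$.

Continue the play while walking down from $\nu$, as in Lemma~\ref{lem:count}, with arbitrary answers. Whenever the budget of a round is used up, start the next round. By \eqref{eq:budget} we reach a sink by round $h_1+20t<h$. The price since the relaxation is at most $a+r\le31r$. By Lemma~\ref{lem:tree}, the cuts are permitted and the dimension stays at least $25r\ge a-5r$. So the play is legal. But the clause of the sink is false throughout the current coset, contradicting the claim.

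Hence $\dim A_\nu<60r$. By Lemma~\ref{lem:count}, the length is at least $2^{M-a-60r}\ge2^{M-90r}\ge2^{(1-\eps)M}$.
\end{proof}

\section{Future Directions}\label{sec:future}

Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} leave a factor $(\log\log M)^2$ in the second term of the exponent, which we were unable to remove.

\begin{problem}
Are there formulas with polynomial-length resolution refutations that need bottom-regular ResLin length $2^{M-O(M/\log M)}$?
\end{problem}

For depth $M$ and polynomial resolution length, Theorem~\ref{thm:depth} gives only the second term $O(M\log\log M/\log^{1/3}M)$. Our restart argument does not apply to $\Phi$, where keeping a vertex on takes many linear equations.

\begin{problem}
Does the bound of Theorem~\ref{thm:main} hold for all ResLin refutations of depth at most $M$?
\end{problem}

Finally, both of our formulas have width that grows with $M$.

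\begin{problem}
For fixed $\eps$, can a separation of polynomial length from $2^{(1-\eps)M}$ be achieved with formulas of constant width?
\end{problem}

\appendix
\section*{Appendix}

If $\dim V\ge r$, then $V$ projects onto $\F^F$ for some set $F$ of $r$ variables. No nonzero form supported in $F$ vanishes on $V$. We call such an $F$ \emph{free} for $V$. We use free sets as in Odlyzko's lemma \cite{Odl88}.

\begin{proof}[Proof of Lemma~\ref{lem:random} for $\Phi$]
Choose all data uniformly and independently. We show that each property fails with probability $o(1)$. Note that $rk/M\ge14\Lambda^2$.

(a) If $F$ is free for $V$, then $S_v$ misses $F$ for every $v\in\Fix(V)$. Since $eM/r\le k\le2^\Lambda$, the failure probability is at most
\[
\binom Mr\binom Lm e^{-mrk/M}\le e^{\Lambda r}\,e^{O(\Lambda m)}\,e^{-2\Lambda r}=o(1).
\]

(b) For each dirty vertex, some nontrivial combination of the components of the linear part of some $\tau_{v,j}$ vanishes on $V$. There are at most $\binom L{2M}2^{18\Lambda M}=e^{O(\Lambda M)}$ ways to choose $2M$ vertices and one combination for each. For a fixed choice, the $2M$ forms are independent random variables, each uniform on a random set $S_v$.

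If they all vanish on a space of dimension $r$, then at least $M$ of them lie in the span of their predecessors, and each such span has codimension at least $r$. Given such a span, let $F$ be free for its common kernel. A form in the span is determined by its coefficients outside $F$. So the next form lies in the span with probability at most
\[
\mathbb E\,2^{-|S_v\cap F|}\le\Bigl(1-\frac r{2M}\Bigr)^k\le e^{-7\Lambda^2},
\]
where the first step is Maclaurin's inequality. The failure probability is at most $e^{O(\Lambda M)}4^Me^{-7\Lambda^2M}=o(1)$.

(c) Fix everything except $\pi_v$. The statement depends on $Z$ only through $y_v(Z)$, so there are $e^{O(\log^2M)}$ cases in all. In each case $v$ is on at no fewer than $2^{s-1}\ge\frac12\log^7M$ points of $y_v(Z)$. Each of these points to $u$ independently, with probability at least $\log^{-4}M$. So a case fails with probability $e^{-\Omega(\log^3M)}$.

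(d) Fix the supports and the maps of $v$. The statement depends only on $y_u(U)$ and on the projection of $Z$ to $S_u\cup S_v$. So again there are $e^{O(\log^2M)}$ cases. Let $j\ge2$. The linear part of $\tau_{u,j}$ is surjective on $U$ with probability at least $1-2^{5\Lambda-s}\ge1/2$. Given such a linear part, the constant term selects one of its equally large fibres in $Z$ uniformly. The mean of $\phi_v$ over these fibres is $\phi_v(Z)\le1$. By Markov's inequality, the selected fibre has $\phi_v\le\phi_v(Z)+1/(8k)$ with probability at least $1/(16k)$. So a case fails with probability at most $(1-1/(32k))^{2^{4\Lambda}-1}=e^{-\Omega(\log^3M)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random} for $\Psi$]
Let each form be the sum of $\Delta$ independent uniformly random variables, its \emph{samples}. For a set $F$ of $r$ variables, call a form \emph{$F$-light} if fewer than $20$ of its samples lie in $F$. By the Chernoff bound this has probability at most $e^{-5\Lambda}$. We have $2^M\binom{Lc}Me^{-5\Lambda M}=o(1)$. So, with probability $1-o(1)$, every $F$ has fewer than $M$ light forms.

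A sum of $20$ uniform samples from $F$ equals a prescribed form with probability at most $30^{20}r^{-10}\le M^{-8}$. Indeed, the prescribed form must have at most $20$ variables, and at most $10$ other variables can occur among the samples. By conditioning, the same bound holds for sums of more samples.

A \emph{chain} is a sequence of triples $(u_i,J_i,\mathcal R_i)$ of the following kind. The $u_i$ are distinct vertices, the $J_i$ are sets of vertices, and $u_i\notin J_1\cup\dots\cup J_i$. The list $\mathcal R_i$ consists of $d_i$ formal sums of forms of $\{u_i\}\cup J_i$, where $|J_i|<d_i\le c$. Each of these sums contains a form of $u_i$, its \emph{pivot}, that occurs in no other sum of $\mathcal R_i$. The \emph{weight} of the chain is $\omega=\sum d_i$. There are at most $(2L2^{c^2})^\omega\le M^{2\omega}$ chains of weight $\omega$.

We claim that, with probability $1-o(1)$, no chain of weight $\omega\ge4M$ has all its sums vanishing on a space of dimension at least $r$. Fix a chain, with sums $R_1,\dots,R_\omega$ in order, and fix a set $F$ that is to be free for that space. The pivot of $R_j$ occurs in no earlier sum. Condition on which samples lie in $F$ and on the values of all the others, and assume that fewer than $M$ forms are $F$-light.

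The part of each $R_j$ outside $F$ is now fixed. For all but at most $M$ indices $j$, this part is a combination of the corresponding parts of earlier sums. For such $j$, the sum of $R_j$ and those earlier sums is supported in $F$, so it must be zero. This prescribes the part of the pivot of $R_j$ inside $F$. Expose the non-pivot forms first, and then the pivots in order. At least $\omega-2M\ge\omega/2$ pivots are prescribed and not light, so the probability is at most $M^{-4\omega}$. The claim follows, since $\sum_{\omega\ge4M}2^MM^{2\omega}M^{-4\omega}=o(1)$.

Now let $\dim V\ge r$. The vertices of $\Fix(V)$, with $J_i=\emptyset$ and their $c$ forms as the sums, give a chain that vanishes on $V$. So $|\Fix(V)|<4M/c\le m$, which is (a).

For (b), let $u$ be dirty with witness $J$. The formal sums of forms of $u$ that agree on $V$ with a sum of forms of $J$ make up a space of dimension $c-f_V(J\cup\{u\})+f_V(J)>|J|$. A reduced echelon basis of this space yields a triple $(u,J,\mathcal R)$ whose sums vanish on $V$. Build a chain by appending such a triple as long as some dirty vertex has not been mentioned. The $i$-th triple mentions $1+|J_i|\le d_i$ vertices. So the number of dirty vertices is at most the weight of the chain, which is less than $4M$.
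\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Keep only the at most $S$ non-tautological axioms used in the refutation. Put $g=\lceil\log S\rceil+2$ and $D=\lfloor M/(100g)\rfloor$; we may assume $D\ge1$. Let $\alpha$ be a uniformly random restriction with exactly $2D$ unassigned variables, called stars. Its \emph{canonical tree} repeatedly takes the first clause that is not yet satisfied and queries its unassigned variables. It stops when that clause has none, and so is false.

Suppose this tree has a path with $D$ queries, made in the clauses $C_1,\dots,C_j$, where $j\le D$. List the variables of these clauses in order of first occurrence, up to the $D$-th star.

If the list is longer than $gD$, then $\alpha$ assigns at least $(g-1)D$ of its variables, each so as to falsify its first occurrence. Given the set of stars, a union bound over sequences of clauses bounds the probability of this by $S^D2^{-(g-1)D}\le2^{-D}$.

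Otherwise we use Razborov's encoding. Let $\alpha'$ extend $\alpha$ by falsifying the first occurrences of the $D$ listed stars. We can recover $\alpha$ from $\alpha'$, the positions of these stars in the list, and the answers on the path. Indeed, $C_1$ is the first clause not satisfied by $\alpha'$. After its stars are reset to the answers, $C_2$ is the first clause not satisfied, and so on. So this case has probability at most
\[
\frac{2^D\binom MD}{\binom M{2D}}\binom{gD}D2^D\le\Bigl(\frac{5D}M\cdot2eg\Bigr)^D\le2^{-D}.
\]

Hence there is a set of $2D$ stars for which all but a $2^{1-D}$ fraction of the restrictions have a canonical tree of depth less than $D$. Query the other variables first, and then follow the canonical tree. This decision tree finds a false clause, repeats no variable on a path, and has at most $2^{M-D}+2^{M+1-D}$ leaves. It gives the required refutation.
\end{proof}

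\end{document}
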